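# Arbitrary measurable functions of intermittent maps: the central limit theorem holds for almost every parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_\gamma$ be the Liverani–Saussol–Vaienti map and let $f$ be any Borel function on $[0,1]$. We show that, for Lebesgue-almost every $\gamma$, the dependence coefficient of $f$ along the associated Markov chain decays at the optimal rate $n^{(\gamma-1)/\gamma}$. For almost every $\gamma<1/2$, the central limit theorem and the invariance principle then follow from the optimal moment condition alone, with no regularity assumption on $f$. The method also applies to families of expanding circle maps along which a multiplier varies. There, every square integrable function has exponentially decaying correlations, and satisfies the central limit theorem, for almost every map of the family.

**Classification MSC 2020.** 37E05, 37A25, 37C30, 60F05, 60F17.

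## 1. Introduction

Let $\gamma\in\,]0,1[$, and let $T_\gamma$ be the map of Liverani, Saussol and Vaienti (1999):
$$
T_\gamma(x)=\begin{cases}x(1+2^\gamma x^\gamma)&\text{if }x\in[0,1/2[,\\ 2x-1&\text{if }x\in[1/2,1].\end{cases}
$$
It preserves a unique probability $\nu_\gamma$ which is absolutely continuous with respect to the Lebesgue measure $\lambda$. Let $K_\gamma$ be the adjoint of $g\mapsto g\circ T_\gamma$ in $\mathbb L^2(\nu_\gamma)$. The stationary Markov chain $(X_i)$ with kernel $K_\gamma$ is an orbit of $T_\gamma$ read backwards. We are interested in the sums
$$S_n(f)=\sum_{i=1}^n f\circ T_\gamma^i .$$

For Hölder functions, Young (1999) obtained correlations of order $n^{(\gamma-1)/\gamma}$, and the central limit theorem when $\gamma<1/2$. Gouëzel (2004) described the limit laws for $\gamma\ge1/2$, and for the functions $x^{-a}$. Dedecker and Prieur (2009) asked what remains when $f$ is discontinuous or unbounded, and proved the central limit theorem for limits of convex combinations of piecewise monotonic functions. Dedecker, Gouëzel and Merlevède (2010) weakened the moment assumption on the monotonic pieces to
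$$
\int_0^\infty x\,\big(\nu_\gamma(|f|>x)\big)^{\frac{1-2\gamma}{1-\gamma}}\,dx<\infty . \tag{1.1}
$$
Other classes of functions have been treated for expanding maps, for instance by Lynch (2006) and by Chen, Zhang and Zhang (2020). All these results require some regularity of $f$.

Condition (1.1) holds if $\nu_\gamma(|f|^p)<\infty$ for some $p>(2-2\gamma)/(1-2\gamma)$. For a chain which is $\beta$-mixing at the rate $n^{(\gamma-1)/\gamma}$, it would be enough by itself (Doukhan, Massart and Rio (1994)). Dedecker and Prieur point out that $(X_i)$ is not such a chain, and that a moment condition cannot suffice for a given $T_\gamma$. Indeed, for a fixed dynamical system, ergodic averages of bounded functions may converge arbitrarily slowly; see Krengel (1978) and Volný (1990) for results of this kind.

We prove that a given function can behave in this way only for a negligible set of maps. Let $f$ be **any** Borel function. Then, for $\lambda$-almost every $\gamma$:

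- if $f$ is bounded, its correlations with all bounded functions are $O(n^{(\gamma-1)/\gamma})$, as if $f$ were Hölder (Section 4);
- if $\gamma<1/2$ and (1.1) holds, then the central limit theorem and the weak invariance principle hold (Theorem 5.1).

We also obtain an almost sure invariance principle and moment inequalities. All this follows from Theorem 2.1: for almost every $\gamma$, the chain behaves as a $\beta$-mixing chain when $X_n$ is observed through a prescribed Borel partition of subexponential cardinality.

The phenomenon does not depend on the neutral fixed point. In Section 7 we prove, for families of expanding maps of the circle such as $T_t(x)=2x+t\sin(2\pi x)$, the local inequality
$$
\int_I\|K_t^nf-\nu_t(f)\|_2^2\,dt\le Ce^{-cn}\|f\|_2^2\qquad\text{for all } f\in\mathbb L^2 .
$$

The closest results we know are of a different nature. Rio (2000b) and Fukuyama (2001) proved strong laws for sums such as $\sum f(\theta^nx)$, for almost every $\theta$, under integrability assumptions only. Peligrad and Wu (2010) proved a central limit theorem for the Fourier transform of a regular stationary process at almost every frequency. We know of no earlier rate of mixing or central limit theorem for arbitrary measurable functions of a typical deterministic expanding or intermittent map.

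Here is the idea of the proof. As a function of $(\gamma,y)$, $K_\gamma^nf(y)$ is an average over the inverse branches of $T_\gamma^n$. Up to its weight, each term is constant along the curves $\gamma\mapsto T_\gamma^n(x)$. If two branches give transversal families of curves, the corresponding terms are almost orthogonal as soon as $f$ oscillates fast, however irregularly. We show that the nonlinearity of $T_\gamma$ makes most pairs of branches transversal. The use of transversal curves in an $\mathbb L^2$ estimate goes back to Tsujii (2001, 2008). Our nonlinearity condition is the uniform non-integrability of Dolgopyat (1998), in the form given by Baladi and Vallée (2005).

Throughout, $c$ and $C$ are positive constants which may change from line to line. The norms $\|\cdot\|_p$ refer to $\lambda$, and the norms $\|\cdot\|_{p,\nu}$ to the invariant measure. We often omit the parameter, and we write $f^{(0)}=f-\nu(f)$.

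## 2. The main inequality

**Theorem 2.1.** *Let $(\mathcal P_n)_{n\ge1}$ be finite partitions of $[0,1]$ into Borel sets, with $\ln|\mathcal P_n|=o(n)$. For $\lambda$-almost every $\gamma\in\,]0,1[$ there exists $C$ such that, for all $n\ge1$,*
$$
\sum_{E\in\mathcal P_n}\nu_\gamma\big(|K_\gamma^n\mathbf 1_E-\nu_\gamma(E)|\big)\le C\,n^{\frac{\gamma-1}{\gamma}} .
$$

**Remark 2.1.** One cannot replace $o(n)$ by $O(n)$. If $\mathcal P_n$ consists of $4^n$ equal intervals, then $K_\gamma^n(y,\cdot)$ charges at most $2^n$ of them, and the sum tends to $2$ for every $\gamma$.

**Proof of Theorem 2.1.** Let $h$ be the density of $\nu$, and let $\mathcal Lg(y)=\sum_{Tx=y}g(x)/T'(x)$. Then $\mathcal L$ is a contraction of $\mathbb L^1(\lambda)$, and $K^ng=\mathcal L^n(gh)/h$. We use three known facts, in which the constants depend on $\gamma$.

- **(F1)** (Liverani, Saussol and Vaienti (1999), Section 2.) The function $h$ is non-increasing, $x^{1+\gamma}h(x)$ is non-decreasing, and $h(x)\le Cx^{-\gamma}$. In particular $\nu(E)\le C\lambda(E)^{1-\gamma}$ for every Borel set $E$.
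- **(F2)** (Dedecker, Gouëzel and Merlevède (2010), Proposition 1.16.) If $g$ has finite variation $\|dg\|$, then $\nu(|K^ng^{(0)}|)\le C\|dg\|\,n^{(\gamma-1)/\gamma}$.
- **(F3)** (Melbourne (2009), Theorem 1.2.) If $g$ is bounded and $\nu(|K^ng^{(0)}|)=O(n^{-b})$ for some $b>0$, then $\nu(|S_n(g^{(0)})|>nx)=O(n^{-b})$ for every $x>0$.

Let $Y=[1/2,1]$, and let $\tau_k(x)$ be the time of the $(k+1)$-th visit of $(T^ix)_{i\ge0}$ to $Y$. Applying (F2) and (F3) to $\mathbf 1_Y$, we get
$$
\nu(\tau_k>m)\le Cm^{\frac{\gamma-1}\gamma}\qquad\text{for }k\le m\,\nu(Y)/2. \tag{2.1}
$$
We need two lemmas, which are proved in Section 3. The first one deals with step functions and holds for every parameter.

**Lemma 2.1.** *For each $\gamma$ there exist $c_0,C>0$ such that, for any partition $\mathcal G$ of $[0,1]$ into at most $e^{c_0n}$ intervals,*
$$\sum_{J\in\mathcal G}\nu(|K^n\mathbf 1_J-\nu(J)|)\le Cn^{\frac{\gamma-1}\gamma}.$$

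The second one deals with oscillating functions and holds on average.

**Lemma 2.2.** *Let $q\ge3$ be an integer and let $I_q=[1/q,1-1/q]$. There exist $c,C,D>0$, depending only on $q$, with the following property. Let $m\ge1$ and $k=[m/q]$, and let $\varphi$ be a Borel function with $|\varphi|\le1$ and $\sup_x|\int_0^x\varphi\,d\lambda|\le e^{-Dm}$. Then*
$$
\int_{I_q}\|\mathcal L_\gamma^m(\varphi\mathbf 1_{\tau_k\le m})\|_1\,d\gamma\le Ce^{-cm}.
$$

Fix integers $q\ge3$ and $r\ge1$, and set $m=[n/r]$ and $k=[m/q]$. Let $\mathcal G$ be the coarsest dyadic partition of $[0,1]$ with mesh at most $e^{-Dm}$. Let $\mathcal H$ be the partition into $2^{[\sqrt n]}$ equal intervals. For large $n$, $\mathcal G$ refines $\mathcal H$.

For $E\in\mathcal P_n$, write $\mathbf 1_E=g_E+\varphi_E$, where $g_E=\mathbb E_\lambda(\mathbf 1_E|\mathcal G)$. These functions do not depend on $\gamma$. Lemma 2.2 applies to $\varphi_E\mathbf 1_H$ for each $H\in\mathcal H$. Hence
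$$
Z_n(\gamma)=2^{\sqrt n}\sum_{E\in\mathcal P_n}\sum_{H\in\mathcal H}\|\mathcal L_\gamma^m(\varphi_E\mathbf 1_H\mathbf 1_{\tau_k\le m})\|_1
$$
has integral at most $C4^{\sqrt n}|\mathcal P_n|e^{-cm}$ over $I_q$. By the Borel–Cantelli lemma, $Z_n(\gamma)$ tends to zero exponentially fast for almost every $\gamma\in I_q$. We discard the union of the exceptional sets over all pairs $(q,r)$.

Let $\gamma$ be one of the remaining parameters. Choose $q$ such that $\gamma\in I_q$ and $1/q\le\nu(Y)/2$. Then choose $r>D/c_0$, so that Lemma 2.1 applies to $\mathcal G$ for large $n$. The $g_E$ are non-negative, are constant on the intervals of $\mathcal G$, and add up to $1$. Therefore
$$
\sum_{E}\nu(|K^n\mathbf 1_E-\nu(E)|)\le\sum_{J\in\mathcal G}\nu(|K^n\mathbf 1_J-\nu(J)|)+2\sum_E\|\mathcal L^m(\varphi_Eh)\|_1 .
$$
Let $\tilde h=\mathbb E_\lambda(h|\mathcal H)$. Then $\tilde h\le2^{\sqrt n}$, and (F1) gives $\|h-\tilde h\|_1\le C2^{-(1-\gamma)\sqrt n}$. Since $\sum_E|\varphi_E|\le2$,
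$$
\sum_E\|\mathcal L^m(\varphi_Eh)\|_1\le2\nu(\tau_k>m)+2\|h-\tilde h\|_1+Z_n(\gamma).
$$
The theorem now follows from (2.1) and Lemma 2.1. ∎

## 3. The inverse branches

Consider maps $y\mapsto\psi_a(y)$ with positive derivative, indexed by letters $a$ and depending on a parameter $t$. A prime denotes the derivative in the space variable, and a dot the derivative in $t$. For a word $w=a_1\dots a_n$, let $\psi_w=\psi_{a_n}\circ\dots\circ\psi_{a_1}$, and
$$
p_w=\psi_w',\qquad N_w=\frac{p_w'}{p_w},\qquad A_w=-\frac{\dot\psi_w}{p_w},\qquad b_w=-\frac{\dot p_w}{p_w}.
$$
Thus $A_w$ is the slope of the level curves of $\psi_w$ in the $(t,y)$-plane. Direct differentiation gives
$$
N_{uv}=N_u+p_u\,N_v\circ\psi_u,\qquad A_{uv}=A_u+\frac{A_v\circ\psi_u}{p_u},\qquad A_w'=b_w-N_wA_w. \tag{3.1}
$$

For the intermittent maps, $t=\gamma$, and the letters $L,R$ stand for the inverses of the left and right branches of $T_\gamma$. Put $Y_w=\psi_w(Y)$. The intervals $Y_w$, where $w$ contains exactly $k$ letters $R$, form a partition of $[0,1]$ up to a null set. On such an interval, $\tau_k$ equals the length $|w|$ of $w$.

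**Lemma 3.1.** *Let $0<\gamma_0\le\gamma<1$, and let $w\in\{L,R\}^n$ contain $k$ letters $R$. The following bounds hold for $y\in Y$, with $C$ depending only on $\gamma_0$.*

1. *$3^{-n}\le p_w(y)\le\min(2^{-k},\psi_w(y)/y)$.*
2. *$-8\le N_w\le0$ and $|N_w'|\le144$.*
3. *$|b_w|\le Cn^2$, and the first and second derivatives of $\psi_w$ in $(\gamma,y)$ are bounded by $C^n$.*
4. *If $w=uLLv$, where $u$ is empty or ends with $R$, and $u$ contains $i$ letters $R$, then $|A_w|\ge2^i/100$.*

The next two lemmas are general and will serve again in Section 7. The first says that only the pairs of branches with close slopes matter.

**Lemma 3.2.** *Let $U$ be an open rectangle of the $(t,y)$-plane, and let $\chi:U\to[0,1]$ be $C^1$ with compact support. Let $(\psi_w)_{w\in W}$ be a finite family of $C^2$ maps from $U$ to a bounded interval $J$, with $p_w>0$. Let $\Lambda\ge1$ be a bound for $|W|$, the sides of $U$, the functions $1/p_w$, the first derivatives of $\chi$, and the first and second derivatives of the $\psi_w$. If $\varphi\in\mathbb L^2(J)$ has primitive $\Phi$, then*
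$$
\iint\chi\Big(\sum_wp_w\,\varphi\circ\psi_w\Big)^2\le\iint\chi\sum_{v,w}p_vp_w\mathbf 1_{|A_v-A_w|\le2}\;\varphi^2\circ\psi_w+C\Lambda^{11}\|\Phi\|_\infty\|\varphi\|_1,
$$
*where $C$ is an absolute constant.*

The second lemma says that such pairs are rare. It concerns a fixed value of the parameter. Let $Y$ be a compact interval of length at most $1$. Let $(\psi_a)_{a\in\mathcal A}$ be a finite or countable family of $C^3$ maps from $Y$ to $Y$, whose images partition $Y$ up to a null set. Assume that, for some $\theta<1$, $B\ge1$ and $l\ge1$, the following conditions hold on $Y$:

- **(a)** $0<p_a\le\theta$ and $\sum_ap_a^{2/3}\le B$;
- **(b)** $|N_u|+|N_u'|\le B$ for every word $u$;
- **(c)** there are $u_1,u_2\in\mathcal A^l$ with $|N_{u_1}-N_{u_2}|>3B\theta^l$ and $p_{u_1},p_{u_2}\ge B^{-l}$.

By (b), $p_u(y)\le e^Bp_u(\tilde y)$ for all $y,\tilde y\in Y$. The functions $\sum_{u\in\mathcal A^k}p_u$ have mean $1$ on $Y$ and have $B$-Lipschitz logarithms, so they lie between $e^{-B}$ and $e^B$. A limit point $\rho$ of their Cesàro means obeys the same bounds, and $\sum_ap_a\,\rho\circ\psi_a=\rho$. Hence the weights
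$$\mathbb P_y(u)=p_u(y)\,\rho(\psi_u(y))/\rho(y)$$
define a probability on $\mathcal A^{\mathbb N}$. They agree with $p_u(y)$ up to a factor $e^{2B}$. Given that a sequence begins with $u$, the remaining letters have law $\mathbb P_{\psi_u(y)}$.

**Lemma 3.3.** *Under (a), (b) and (c), there exist $C,\kappa>0$, depending only on $\theta,B,l$, with the following property. Let $\theta^k\le\varepsilon\le1$ and $W\subset\mathcal A^k$. Let $(F_u)_{u\in W}$ be $C^1$ functions on $Y$ such that*
$$|F_u|\ge\varepsilon^{-3}\qquad\text{and}\qquad|F_u'/F_u+N_u|\le\varepsilon .$$
*Then*
$$\int_Y\sum_{u,v\in W}p_up_v\mathbf 1_{|F_u-F_v|\le2}\,d\lambda\le C\varepsilon^\kappa .$$

We first deduce the two lemmas of Section 2. In these two proofs $Y=[1/2,1]$.

**Proof of Lemma 2.1.** Let $n\ge2$ and $k=[n\nu(Y)/8]$. Consider the words $w$ with $k$ letters $R$ and $|w|\le n/2$. For such a word,
$$K^{|w|}\mathbf 1_{Y_w}=\mathbf 1_Y\,p_w\,(h\circ\psi_w)/h .$$
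Item 1 of Lemma 3.1 gives $\psi_w(1)\le2\psi_w(1/2)$. By Item 2 and (F1), each of $p_w$, $h\circ\psi_w$ and $1/h$ is then monotonic on $Y$, with a maximum at most $C$ times its minimum. So the variation of $K^{|w|}\mathbf 1_{Y_w}$ is at most $C\nu(Y_w)$, and (F2) yields
$$\nu(|K^n\mathbf 1_{Y_w}-\nu(Y_w)|)\le C\nu(Y_w)\,n^{\frac{\gamma-1}\gamma}.$$
For $J\in\mathcal G$, let $J^*$ be the union of those $Y_w$ which are contained in $J$. The sum to be estimated is at most $Cn^{(\gamma-1)/\gamma}+2\sum_J\nu(J\setminus J^*)$.

Up to a null set, the sets $J\setminus J^*$ are covered by $\{\tau_k>n/2\}$ and by at most $4|\mathcal G|$ intervals of length $2^{-k}$. By (2.1) and (F1), their total measure is at most
$$Cn^{\frac{\gamma-1}\gamma}+C(|\mathcal G|2^{-k})^{1-\gamma}.$$
The last term is exponentially small if we take $c_0=\nu(Y)/16$. ∎

**Proof of Lemma 2.2.** We work with $\gamma\in\,]1/(2q),1[$, and we may assume that $m$ is large. All constants depend only on $q$.

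Take the blocks $L^aR$, $a\ge0$, as a new alphabet $\mathcal A$. Their branches send $Y$ into $Y$, and the images partition $Y$. We check (a), (b) and (c) with $\theta=1/2$. Condition (b) is Item 2 of Lemma 3.1.

On the left branch $T(x)\ge x(1+2x)$, so that $1/x\ge1/T(x)+1$. Hence $\psi_L^a(1)\le1/(a+1)$, and $\sum_{j\ge a}\lambda(Y_{L^jR})\le1/(a+1)$. By Hölder's inequality, the indices $2^i\le a<2^{i+1}$ contribute at most $2^{-i/3}$ to $\sum_a\lambda(Y_{L^aR})^{2/3}$. With (b), this gives (a).

For (c), take $u_1=R^l$ and $u_2=(LR)R^{l-1}$. Then $N_{u_1}=0$, whereas $|N_{u_2}|=(T''/T'^2)\circ\psi_L\ge2\gamma/9$. So (c) holds for $l$ large.

Call $u\in\mathcal A^k$ *good* if one of its blocks of rank greater than $k/2$ is $LLR$. Under $\mathbb P_y$, each block equals $LLR$ with conditional probability at least $e^{-2B}/18$. Hence the sum of $p_u$ over the words which are not good is at most $Ce^{-ck}$.

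Let $u$ be good, and let $w=uL^j$ have length at most $m$ in the letters $L,R$. By Lemma 3.1 and (3.1),
$$
|A_w|\ge c2^{k/2},\qquad\Big|\frac{A_w'}{A_w}+N_u\Big|\le\Big|\frac{b_w}{A_w}\Big|+|N_w-N_u|\le Cm^22^{-k/2}+8\cdot2^{-k}.
$$
For fixed $j$, Lemma 3.3 therefore applies to $F_u=A_{uL^j}$ with $\varepsilon=2^{-k/7}$. For $i,j\le m$, let $W_{i,j}$ be the set of words $uL^j$ of length $i$ with $u\in\mathcal A^k$. Since $p_{uL^j}\le p_u$, we obtain
$$
\int_Y\sum_{v,w\in W_{i,j}}p_vp_w\mathbf 1_{|A_v-A_w|\le2}\,d\lambda\le Ce^{-ck}. \tag{3.2}
$$

Now let $G_{i,j}=\mathbf 1_Y\sum_{w\in W_{i,j}}p_w\,\varphi\circ\psi_w$, so that $|G_{i,j}|\le e^B$. Apply Lemma 3.2 on $U=\,]1/(2q),1[\,\times\,]1/2,1[$, with $\chi=1$ on $I_q\times[1/2+e^{-m},1-e^{-m}]$. By Lemma 3.1 we can take $\Lambda=C^m$. Using (3.2), we get
$$
\int_{I_q}\|G_{i,j}\|_2^2\,d\gamma\le Ce^{-m}+Ce^{-ck}+C^me^{-Dm}.
$$
This is at most $Ce^{-cm}$ if $D$ is large enough. Finally,
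$$\mathcal L^m(\varphi\mathbf 1_{\tau_k\le m})=\sum_{i,j\le m}\mathcal L^{m-i}G_{i,j},$$
and the $\mathbb L^1$ norm of this function is at most $\sum_{i,j\le m}\|G_{i,j}\|_2$. The Cauchy–Schwarz inequality completes the proof. ∎

**Proof of Lemma 3.1.** Let $x_0=y$, let $x_j$ be the image of $y$ under the first $j$ letters of $w$, and let $p_j=x_j'$. At $x_j$, we use the branch of $T$ named by the $j$-th letter, so that $p_j=p_{j-1}/T'(x_j)$. On the right branch, $T'=2$ and $T''=\dot T=0$. On the left branch, with $s=(2x)^\gamma$,
$$
T'=1+(1+\gamma)s,\quad T''=\gamma(1+\gamma)\frac sx,\quad T'''=(\gamma-1)\frac{T''}x,\quad\dot T=xs\ln(2x).
$$
Put $r_j=p_j/x_j$. A letter $R$ gives $r_j\le r_{j-1}/2$. A letter $L$ gives $r_{j-1}/r_j=1+\gamma s/(1+s)\ge1+\gamma s/2$. So $r_j$ is non-increasing, and $r_j\le r_0=1/y\le2$. Together with $1\le T'\le3$, this proves Item 1. The same relations give $T''(x_j)p_j\le4(r_{j-1}-r_j)$, and hence
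$$\sum_jT''(x_j)p_j\le8 .$$

Differentiating $\ln p_w=-\sum_j\ln T'(x_j)$, we find
$$
N_w=-\sum_j\frac{T''}{T'}(x_j)\,p_j,\qquad b_w=\sum_j\frac{\dot T'(x_j)+T''(x_j)\dot x_j}{T'(x_j)}. \tag{3.3}
$$
Thus $-8\le N_w\le0$. In particular $|p_j'|\le8p_j$. The derivative of the $j$-th term of $N_w$ is then bounded by $T''(x_j)p_j(r_j+8+8)$, which proves Item 2.

Next, $\dot x_j=(\dot x_{j-1}-\dot T(x_j))/T'(x_j)$. We have $|\dot T(x)|\le Cx$, and $1/T'(x_j)\le x_j/x_{j-1}$ because $r_j\le r_{j-1}$. By induction, $|\dot x_j|\le Cjx_j$. Since $\dot T'$ and $xT''$ are bounded, (3.3) gives $|b_w|\le Cn^2$.

The first derivatives of $\psi_L$ and $\psi_R$ in $(\gamma,y)$ are bounded. At the $j$-th step, their second derivatives are at most $C/x_j\le C2^{n+1}$. The chain rule gives the rest of Item 3.

Finally, (3.1) gives $A_w=\sum_j\dot T(x_j)/p_{j-1}$, and all the terms of this sum are non-positive. In the situation of Item 4, take $j=|u|+2$. Then $x_{j-2}\in Y$, so that $x_j\in[1/8,1/3]$. Hence $|\dot T(x_j)|\ge\ln(3/2)/32>1/100$, while $p_{j-1}\le2^{-i}$. ∎

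**Proof of Lemma 3.2.** By density we may assume that $\varphi$ is smooth. Fix a smooth function $\zeta:\mathbb R\to[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Expand the square, and split the term of index $(v,w)$ by means of the factors $1-\zeta(A_w-A_v)$ and $\zeta(A_w-A_v)$. By the inequality $2|ab|\le a^2+b^2$, the first parts add up to at most the first term of the bound.

For the second parts, use the vector field $Z=\partial_t+A_w\partial_y$. It satisfies $Z\psi_w=0$ and $Z\psi_v=p_v(A_w-A_v)$. Set
$$g=\chi\,p_w\,\frac{\zeta(A_w-A_v)}{A_w-A_v}.$$
This function is $C^1$ with compact support. The quantity to be estimated is
$$
\iint g\,(\varphi\circ\psi_w)\,Z(\Phi\circ\psi_v)=-\iint\big(\dot g+(A_wg)'\big)\,(\varphi\circ\psi_w)\,(\Phi\circ\psi_v).
$$
No derivative of $\varphi$ appears, because $Z(\varphi\circ\psi_w)=0$.

We have $|A_w|\le\Lambda^2$, and the first derivatives of $A_v$ and $A_w$ are at most $2\Lambda^4$. Hence $|\dot g+(A_wg)'|\le C\Lambda^7$. Moreover $\iint_U|\varphi\circ\psi_w|\le\Lambda^2\|\varphi\|_1$, and there are at most $\Lambda^2$ pairs $(v,w)$. ∎

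**Proof of Lemma 3.3.** By (3.1), $|N_{uv}-N_u|\le B\theta^k$ for $u\in\mathcal A^k$. So $N_\omega$ is defined, as a uniform limit, for every infinite word $\omega$. Let
$$M(\delta)=\sup_{y\in Y,\ s\in\mathbb R}\mathbb P_y(|N_\omega(y)-s|\le\delta),\qquad\delta_0=B\theta^l/2 .$$
We claim that $M(\delta)\le(\delta/\delta_0)^\kappa$ for all $\delta>0$, with a suitable $\kappa\in\,]0,1/3[$.

By (a), $\sum_{u\in\mathcal A^l}\mathbb P_y(u)p_u(y)^{-1/3}\le e^{2B}B^l$. By Hölder's inequality we can therefore choose $\kappa$ so that, for $i=1,2$,
$$
\sum_{u\in\mathcal A^l,\ u\ne u_i}\mathbb P_y(u)p_u(y)^{-\kappa}\le(1-e^{-2B}B^{-l})^{1-3\kappa}(e^{2B}B^l)^{3\kappa}\le1 .
$$
The claim is trivial for $\delta\ge\delta_0$. If $\delta<\delta_0$, then by (c) there is $i\in\{1,2\}$ such that no $\omega$ beginning with $u_i$ satisfies $|N_\omega(y)-s|\le\delta$. Conditioning on the first $l$ letters and using (3.1),
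$$\mathbb P_y(|N_\omega(y)-s|\le\delta)\le\sum_{u\ne u_i}\mathbb P_y(u)\,M(\delta/p_u(y)).$$
Since $p_u\le\theta$, the claim follows for $\delta\ge\delta_0\theta^j$ by induction on $j$.

As $\theta^k\le\varepsilon$, the claim implies that, for all $y$ and $s$,
$$
\sum_{u\in\mathcal A^k}p_u(y)\mathbf 1_{|N_u(y)-s|\le(2B+3)\varepsilon}\le C\varepsilon^\kappa. \tag{3.4}
$$
Cut $Y$ into at most $2/\varepsilon$ intervals $J$ of length at most $\varepsilon$, and pick $y_J\in J$. By (3.4), the pairs with $|N_u-N_v|(y_J)\le(2B+3)\varepsilon$ contribute at most $C\varepsilon^\kappa\lambda(J)$ to the integral over $J$.

For any other pair, (b) gives $|N_u-N_v|\ge3\varepsilon$ on $J$. Hence $\Delta=\ln|F_u/F_v|$ satisfies $|\Delta'|\ge\varepsilon$ on $J$. The inequality $|F_u-F_v|\le2$ forces $|\Delta|\le2\varepsilon^3$, and this holds on a subset of $J$ of length at most $4\varepsilon^2$. So these pairs contribute at most $C\varepsilon^2$. Summing over $J$ gives $C\varepsilon^\kappa+C\varepsilon$. ∎

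## 4. The dependence coefficients

For a Borel function $f:[0,1]\to\mathbb R$, put
$$
\beta_{f,\gamma}(n)=\nu_\gamma\Big(\sup_{s\in\mathbb R}|K_\gamma^n\mathbf 1_{f\le s}-\nu_\gamma(f\le s)|\Big).
$$
For $f(x)=x$, this is the coefficient $\beta_1(n)$ of Dedecker and Prieur (2009). Let $\Gamma_f$ be the set of parameters $\gamma$ for which $\beta_{f,\gamma}(n)=O(n^{(\gamma-1)/\gamma})$.

**Theorem 4.1.** *For every Borel function $f$, the set $\Gamma_f$ has full Lebesgue measure in $]0,1[$.*

**Corollary 4.1.** *Let $f$ be a bounded Borel function. For almost every $\gamma\in\,]0,1[$ there exists $C$ such that, for every bounded Borel function $g$ and every $n\ge1$,*
$$|\nu_\gamma(f\cdot g\circ T_\gamma^n)-\nu_\gamma(f)\nu_\gamma(g)|\le C\|g\|_\infty\,n^{\frac{\gamma-1}\gamma}.$$

**Remark 4.1.** The rate is optimal: for $f(x)=x$, Theorem 3.1 of Dedecker and Prieur (2009) gives $\beta_{f,\gamma}(n)\ge c\,n^{(\gamma-1)/\gamma}$ for every $\gamma$.

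The exceptional set cannot be removed either. Since $K^n(g\circ T^n)=g$, the operator $f\mapsto K^nf^{(0)}$ has norm at least $1$ from $\mathbb L^\infty$ to $\mathbb L^1(\nu)$. By the Banach–Steinhaus theorem, every $\gamma$ is exceptional for some bounded $f$.

**Proof of Theorem 4.1.** Let $N=[e^{\sqrt n}]$. Cut the real line at the quantiles of order $j/N$, $0<j<N$, of $f$ under $\lambda$, each quantile forming a cell by itself. Let $\mathcal P_n$ be the preimage of this partition under $f$. It has at most $2N$ atoms, and each atom coming from an open interval has Lebesgue measure at most $1/N$.

Any set $\{f\le s\}$ lies between two unions of atoms which differ by at most one such small atom. By (F1),
$$
\sup_s|K^n\mathbf 1_{f\le s}-\nu(f\le s)|\le\sum_{E\in\mathcal P_n}|K^n\mathbf 1_E-\nu(E)|+CN^{\gamma-1}.
$$
It remains to integrate and to apply Theorem 2.1. ∎

**Proof of Corollary 4.1.** Let $Q_f$ be the generalized inverse of $x\mapsto\nu(|f|>x)$. Theorem 1.1 of Rio (2000a) bounds $|\mathrm{Cov}(g(X_0),f(X_n))|$ by $2\int_0^\alpha Q_fQ_g\,d\lambda$, where
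$$\alpha=2\sup_{x,s}|\mathrm{Cov}(\mathbf 1_{g(X_0)\le x},\mathbf 1_{f(X_n)\le s})|\le\beta_{f,\gamma}(n).$$
Changing the sign of $g$ on a Borel set does not change $Q_g$. So, for any integrable $f$ and any Borel $g$,
$$
\nu(|g\,K^nf^{(0)}|)\le2\int_0^{\beta_{f,\gamma}(n)}Q_f(u)Q_g(u)\,du. \tag{4.1}
$$
The corollary is the case where $f$ and $g$ are bounded and $\gamma\in\Gamma_f$. ∎

By duality and Hölder's inequality, (4.1) also gives
$$
\|K^nf^{(0)}\|_{s,\nu}\le2\|f\|_{p,\nu}\,\beta_{f,\gamma}(n)^{\frac1s-\frac1p}\qquad\text{for }1\le s<p. \tag{4.2}
$$

## 5. Central limit theorems

**Theorem 5.1.** *Let $f$ be any Borel function on $[0,1]$. The following statements hold for almost every $\gamma\in\,]0,1/2[$ at which (1.1) is satisfied, and more precisely for every such $\gamma$ in $\Gamma_f$.*

1. *The series*
$$\sigma^2=\nu_\gamma\big((f^{(0)})^2\big)+2\sum_{n>0}\nu_\gamma\big(f^{(0)}\cdot f\circ T_\gamma^n\big)$$
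*converges absolutely, and $n^{-1}\mathrm{Var}(S_n(f))$ tends to $\sigma^2\ge0$.*
2. *On $([0,1],\nu_\gamma)$, the polygonal line with vertices $(k/n,\,n^{-1/2}S_k(f^{(0)}))$, $0\le k\le n$, converges in distribution in $C([0,1])$ to $\sigma$ times a standard Brownian motion. In particular, $n^{-1/2}S_n(f^{(0)})$ converges in distribution to $\mathcal N(0,\sigma^2)$.*
3. *Assume that $\nu_\gamma(|f|^p)<\infty$ for some $p>(2-2\gamma)/(1-2\gamma)$. Then, on an enlarged probability space, there are independent $\mathcal N(0,\sigma^2)$ variables $Z_i$ such that*
$$S_n(f^{(0)})-\sum_{i=1}^nZ_i=o\big(\sqrt{n\ln\ln n}\big)\quad\text{almost surely.}$$

**Two simple examples.**

1. Let $E$ be any Borel set. For almost every $\gamma<1/2$, the number of visits of an orbit to $E$ satisfies the central limit theorem and the law of the iterated logarithm. Nothing is assumed about the boundary of $E$.
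2. Let $f$ be any Borel function with $|f(x)|\le Cx^{-a}$, where $0<a<1/2$. All three conclusions hold for almost every $\gamma<1/2-a$. This range cannot be enlarged: for $f(x)=x^{-a}$ and $1/2-a\le\gamma<1/2$, the normalization $\sqrt n$ fails (Gouëzel (2004)).

**Remark 5.1.** We obtain no rate of convergence in the central limit theorem. The rates of Dedecker and Prieur (2009) rely on coefficients involving several future times. For measurable functions these would require a multilinear version of Lemma 3.2, which we do not have.

**Proof of Theorem 5.1.** For $\gamma\in\Gamma_f$, the number of $n\ge1$ such that $\beta_{f,\gamma}(n)>u$ is at most $Cu^{-\gamma/(1-\gamma)}$. Taking $g=f^{(0)}$ in (4.1), we get
$$
\sum_{n>0}\nu(|f^{(0)}K^nf^{(0)}|)\le C\int_0^1u^{-\frac\gamma{1-\gamma}}\big(1+Q_f^2(u)\big)\,du .
$$
By Fubini's theorem, the right side is finite when $\gamma<1/2$ and (1.1) holds. The chain is ergodic, so by Dedecker and Rio (2000) the finiteness of the left side implies Items 1 and 2 for the sequence $f(X_i)$.

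The vector $(T,\dots,T^n)$ has the same law as $(X_n,\dots,X_1)$. The map $x(\cdot)\mapsto x(1)-x(1-\cdot)$ is continuous on $C([0,1])$ and preserves the Wiener measure. Items 1 and 2 follow.

We turn to Item 3, and write $\|\cdot\|$ for $\|\cdot\|_{2,\nu}$. By (4.2), there is $\delta\in\,]0,1/2[$ such that
$$\|K^nf^{(0)}\|=O(n^{-1/2-\delta}). \tag{5.1}$$
Let $d_i=K^if^{(0)}-(K^{i+1}f^{(0)})\circ T$. Then $Kd_i=0$, and $\|d_i\|^2=\|K^if^{(0)}\|^2-\|K^{i+1}f^{(0)}\|^2$. The Cauchy–Schwarz inequality on dyadic blocks gives $\sum_{i\ge n}\|d_i\|=O(n^{-\delta})$.

Put $m=\sum_{i\ge0}d_i$, $\eta=f^{(0)}-m$ and $g_n=\sum_{i=1}^nK^if^{(0)}$. Then
$$\eta=K^nf^{(0)}+g_n\circ T-g_n-\sum_{i\ge n}d_i .$$
Since $\|S_n(d)\|=\sqrt n\|d\|$ whenever $Kd=0$, it follows that $\|S_n(\eta)\|=O(n^{1/2-\delta})$. In particular $\nu(m^2)=\sigma^2$.

The functions $m\circ T^i$ are stationary and ergodic reverse martingale differences in $\mathbb L^2$. By Corollary 2.5 of Cuny and Merlevède (2015), the sums $S_n(m)$ satisfy the conclusion of Item 3. It is thus enough to show that $S_n(\eta)=o(\sqrt n)$ almost surely.

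Let $\eta_j=S_{2^j}(\eta)$. The binary expansion of $n$ gives
$$
n^{-1/2}|S_n(\eta)|\le\sum_{j\ge0}n^{-1/2}\max_{1\le i\le n2^{-j}}|\eta_j|\circ T^{(i-1)2^j}.
$$
Since $\eta_j\in\mathbb L^2(\nu)$, each term tends to zero almost surely. The $j$-th term is at most
$$M_j=\sup_{i\ge1}\,(i2^j)^{-1/2}|\eta_j|\circ T^{(i-1)2^j}.$$
By a union bound, $\nu(M_j>x)\le2^{-j}x^{-2}\|\eta_j\|^2\le C2^{-2j\delta}x^{-2}$. Taking $x=2^{-j\delta/2}$, we see that $\sum_jM_j<\infty$ almost surely. Dominated convergence ends the proof. ∎

## 6. Moment inequalities

**Theorem 6.1.** *Let $f$ be a Borel function, and let $\gamma\in\Gamma_f$.*

1. *If $\nu_\gamma(|f|^p)<\infty$, $2\le q<p$ and $\gamma<2(p-q)/(2(p-q)+pq)$, then $\|S_n(f^{(0)})\|_{q,\nu}=O(\sqrt n)$.*
2. *If $f$ is bounded, then $\nu_\gamma(|S_n(f^{(0)})|>nx)=O(n^{(\gamma-1)/\gamma})$ for every $x>0$.*

**Proof of Theorem 6.1.** Proposition 4 of Dedecker and Doukhan (2003), applied to the chain, gives
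$$\|S_n(f^{(0)})\|_{q,\nu}^2\le2qn\sum_{k=0}^{n-1}\|f^{(0)}K^kf^{(0)}\|_{q/2,\nu}.$$
Use Hölder's inequality and (4.2) with $1/s=2/q-1/p$. The $k$-th term is $O(\beta_{f,\gamma}(k)^{2(p-q)/(pq)})$, which is summable under the assumption of Item 1. Item 2 follows from (4.1) and (F3). ∎

## 7. Expanding maps of the circle

Let $(T_t)$ be a family of maps of $\mathbb R/\mathbb Z$ indexed by an open interval, of class $C^3$ in $(t,x)$, with $T_t'>1$. Let $d\ge2$ be their degree, and define $\nu_t$, $h_t$, $K_t$ and $\mathcal L_t$ as before.

Each periodic orbit moves smoothly with $t$. The *multiplier* of an orbit of period $q$ is the derivative of $T_t^q$ at any of its points. Let $\Omega$ be the set of parameters at which at least one multiplier has a nonzero derivative in $t$.

**Theorem 7.1.** *For all but countably many $t_0\in\Omega$, there exist a neighborhood $I$ of $t_0$ and $c,C>0$ such that, for all $f\in\mathbb L^2(\lambda)$ and all $n\ge1$,*
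$$\int_I\|K_t^nf-\nu_t(f)\|_2^2\,dt\le Ce^{-cn}\|f\|_2^2 .$$

**Corollary 7.1.** *Let $f\in\mathbb L^2(\lambda)$. For almost every $t\in\Omega$, $\|K_t^nf-\nu_t(f)\|_2$ tends to zero exponentially fast, and the three conclusions of Theorem 5.1 hold for $T_t$, with no further moment assumption.*

**Two simple examples (continued on the circle).**

1. For $T_t(x)=2x+t\sin(2\pi x)$ with $|t|<1/(2\pi)$, the multiplier of $0$ is $2+2\pi t$, so $\Omega$ is the whole interval. More generally, for a real analytic family, $\Omega$ has full measure unless all the multipliers are constant.
2. For $T_t(x)=2x+t$, the set $\Omega$ is empty and exponential decay fails. Indeed $\|K_t^nf-\lambda(f)\|_2^2=\sum_{j\ne0}|\hat f(2^nj)|^2$ does not depend on $t$, and may tend to zero arbitrarily slowly.

**Proof of Theorem 7.1.** For a given orbit of period $q$, the parameters at which the multiplier equals $d^q$ and has a nonzero derivative are isolated. After removing a countable set, we may thus assume that, at $t_0$, some orbit of period $q$ has a multiplier which differs from $d^q$ and has a nonzero derivative.

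Lift $T=T_t$ to $\mathbb R$. Let $z$ be the fixed point of the lift, and put $Y=[z,z+1]$. For $a\in\mathcal A=\{0,\dots,d-1\}$, let $\psi_a(y)=T^{-1}(y+a)$, and write again $Y_w=\psi_w(Y)$.

Uniform expansion, together with the formulas (3.3) and their derivatives, gives the following bounds for $w\in\mathcal A^k$, uniformly for $t$ near $t_0$ and $y\in\mathbb R$:
$$
B^{-k}\le p_w\le\theta^k,\quad|\dot\psi_w|\le C,\quad|b_w|\le Ck,\quad|N_w|+|N_w'|+|\dot N_w|\le B,
$$
where $\theta<1$. The second derivatives of $\psi_w$ are at most $C^k$. Conditions (a) and (b) hold if we take $B\ge d$.

*Step 1: condition (c).* Suppose that, at $t_0$, all the functions $N_\omega$ coincide on $Y$ with one function $N$. Then $N=N_a+p_a\,N\circ\psi_a$. Hence $\eta=\exp(\int N)$ satisfies $p_a\,\eta\circ\psi_a=s_a\eta$ for some constants $s_a>0$, and integration over $Y$ gives $\sum_as_a=1$.

Since $\psi_a(y+1)=\psi_{a+1}(y)$, we have $s_a\eta(z+1)=s_{a+1}\eta(z)$. So the sequence $(s_a)$ is geometric. Moreover $s_0=1/T'(z)=s_{d-1}$. Therefore $s_a=1/d$ for all $a$, and every orbit of period $q$ has multiplier $d^q$. This is a contradiction.

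Consequently, some difference $N_{\omega_1}-N_{\omega_2}$ has no zero on some interval $Y_u$. By (3.1), $N_{u\omega_1}-N_{u\omega_2}$ has no zero on $Y$. For $l$ large, the first $l$ letters of $u\omega_1$ and of $u\omega_2$ satisfy (c). They still do for $t$ near $t_0$.

*Step 2: most slopes are large.* The function $V=\sum_{j\ge0}\dot T\circ T^j/(T^{j+1})'$ is periodic in $x$ and continuous in $(t,x)$. It satisfies $\dot T=T'V-V\circ T$, and hence
$$V\circ\psi_w=p_w(A_w+V). \tag{7.1}$$
A periodic point $x$ moves with velocity $-V(x)$. So the logarithmic derivative of its multiplier is the sum of $(\dot T'-T''V)/T'$ over the orbit. If $V$ were $C^1$ on $Y$, this function would equal $V'-V'\circ T$ (with right derivatives), and the sum would vanish. Thus $V$ is not $C^1$ on $Y$ at $t_0$.

We claim that there is an integer $r$ such that, whenever $|t-t_0|\le1/r$,
$$
\text{for every word $w$ there is $u\in\mathcal A^r$ with }|A_w+V|\ge1/r\text{ on }Y_u. \tag{7.2}
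$$
By (3.1), $A_w''=-\dot N_w-N_w'A_w-N_wA_w'$. Combining this with the inequality $\|g'\|_\infty\le\delta\|g''\|_\infty+2\delta^{-1}\|g\|_\infty$ for a small $\delta$, we get
$$\|A_w\|_{C^2(Y)}\le C\big(1+\sup_Y|A_w|\big).$$
If the claim fails, then for each large $r$ there are $t$ within $1/r$ of $t_0$ and a word $w$ such that $|A_w+V|<1/r$ on a $\theta^r$-dense subset of $Y$. Then
$$\sup_Y|A_w|\le C+C\theta^r\big(1+\sup_Y|A_w|\big).$$
So these functions $A_w$ are bounded in $C^2$ as $r\to\infty$. After translating $Y$ to $[0,1]$, a subsequence converges in $C^1$. Its limit must be $-V$ at $t_0$, which is impossible. This proves (7.2).

By (7.1) and (7.2), each $Y_w$ contains an interval $Y_{uw}$, with $|u|=r$ and of relative length at least $c$, on which $|V|\ge B^{-|w|}/r$. Apply this at the generations $0,r,\dots,(i-1)r$. The intervals of generation $ir$ on which $\inf|V|<B^{-ir}/r$ then have total length at most $(1-c)^i$.

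Take $i=[\delta k]$ with $\delta$ small. By (7.1), for large $k$, we have $|A_w|\ge\theta^{-k/2}$ on $Y$ for all $w\in\mathcal A^k$, except for a set of words with $\sum p_w\le Ce^{-ck}$. Lemma 3.3 applies to the remaining words, with $F_w=A_w$ and $\varepsilon=\theta^{k/6}$. We obtain
$$
\int_Y\sum_{v,w\in\mathcal A^k}p_vp_w\mathbf 1_{|A_v-A_w|\le2}\,d\lambda\le Ce^{-ck}. \tag{7.3}
$$

*Step 3: a pointwise bound.* Let
$$M(y)=\sup_s\sum_{w\in\mathcal A^k}p_w(y)\mathbf 1_{|A_w(y)-s|\le1}.$$
The function $M^2$ is at most the integrand of (7.3), so $\int_YM\,d\lambda\le Ce^{-ck}$.

Write each word of length $n$ as $uw$, with $|w|=k=[\delta'n]$. If $\delta'$ is small and $n$ is large, then $p_u\le1/4$, and $A_w$ varies by at most $1/2$ on $Y_u$. Fix $y\in Y$, $s\in\mathbb R$ and $u$. By (3.1), if $|A_{uw}(y)-s|\le2$, then $A_w$ stays within $1$ of the number $p_u(y)(s-A_u(y))$ on all of $Y_u$. By bounded distortion, the sum of $p_{uw}(y)$ over these $w$ is at most $C\int_{Y_u}M\,d\lambda$. Summing over $u$, we find $c_1>0$ such that
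$$
\sum_{w\in\mathcal A^n}p_w(y)\mathbf 1_{|A_w(y)-s|\le2}\le Ce^{-c_1n}. \tag{7.4}
$$
The left side is a sum over the preimages $x$ of $y$ on the circle, with $p_w=1/(T^n)'(x)$ and $A_w=\partial_tT^n(x)$. So (7.4) holds for every real $y$.

*Step 4: conclusion.* Let $\mathcal G$ be the coarsest dyadic partition with mesh at most $e^{-Dn}$. Let $\varphi\in\mathbb L^2$ have mean zero on each interval of $\mathcal G$. Then $\varphi$ has a primitive bounded by $e^{-Dn/2}\|\varphi\|_2$.

Let $I$ be a small interval around $t_0$. Apply Lemma 3.2 with $\Lambda=C^n$ and a fixed $\chi$ equal to $1$ on $I\times[0,1]$. Using (7.4), and choosing $D\ge c_1$ large, we get
$$
\int_I\|\mathcal L_t^n\varphi\|_2^2\,dt\le Ce^{-c_1n}\|\varphi\|_2^2. \tag{7.5}
$$

We now use the classical properties of expanding maps, which hold uniformly for $t\in I$ (see Keller and Liverani (1999) for the uniformity). The density $h_t$ is Lipschitz and bounded away from zero, so the $\mathcal L_t^n$ are uniformly bounded on $\mathbb L^2$. Moreover, $\|K_t^ng^{(0)}\|_\infty\le Ce^{-c_2n}\|dg\|$ for some $c_2>0$.

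Write $f=g+\varphi$, with $g=\mathbb E_\lambda(f|\mathcal G)$. Let $\mathcal H$ be the coarsest dyadic partition with mesh at most $e^{-c_1n/2}$. Replacing $h_t$ by its averages over the intervals of $\mathcal H$, we get
$$
\|\mathcal L_t^n(\varphi h_t)\|_2^2\le C|\mathcal H|^{-2}\|\varphi\|_2^2+C|\mathcal H|\sum_{H\in\mathcal H}\|\mathcal L_t^n(\varphi\mathbf 1_H)\|_2^2 .
$$
Inequality (7.5) applies to each $\varphi\mathbf 1_H$. Hence
$$\int_I\|K_t^n\varphi\|_{2,\nu}^2\,dt\le Ce^{-c_1n/2}\|f\|_2^2 .$$
On the other hand, $\|dg\|\le Ce^{Dn}\|f\|_2$. So, for $N\ge n$,
$$\|K_t^Nf^{(0)}\|_{2,\nu}\le\|K_t^n\varphi\|_{2,\nu}+Ce^{Dn-c_2N}\|f\|_2 .$$
Taking $n=[\delta''N]$ with $\delta''$ small proves the theorem. ∎

**Proof of Corollary 7.1.** Countably many of the intervals $I$ cover $\Omega$ up to a countable set. On each of them, the Borel–Cantelli lemma gives the exponential decay for almost every $t$. Besides ergodicity, the proof of Theorem 5.1 uses only the convergence of $\sum_n\nu(|f^{(0)}K^nf^{(0)}|)$ and the bound (5.1). Both follow from this decay. ∎
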